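\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of well-posedness for the anisotropic\\
Navier--Stokes equations in a bounded cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Large-scale models of the ocean and of the atmosphere represent turbulence by an
eddy viscosity which is far weaker along the vertical than along the horizontal
(see \cite[Chapter 4]{Ped}). When the vertical viscosity is discarded, the
Laplacian in the Navier--Stokes equations is replaced by
$\Delta_h=\partial_1^2+\partial_2^2$. The energy then gives no control of
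$\partial_3u$, and some vertical regularity has to be propagated from the
initial data.

On the whole space, Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}
constructed local solutions, which are global for small data, when the data have
$s>1/2$ vertical derivatives in $L^2$. Uniqueness in this class is due to
Iftimie \cite{If}, and the critical case to Paicu \cite{Pa}. For $s=1$, an
elementary proof based on Fourier truncation is given by Bahouri, Chemin and
Danchin \cite[Theorem 6.2]{BCD}. All these works use the relation
$\partial_3u_3=-\dv_hu_h$, through which the horizontal viscosity acts on the
vertical transport. Iftimie and Planas \cite{IP} treated the half-space, which a
reflection reduces to $\R^3$.

\medskip
A lateral no-slip wall cannot be removed in this way. That case was solved by
Paicu and Raugel \cite{PR}, and our purpose is to give a short proof of their
theorems. Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, let
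$Q=\Omega\times(0,1)$ and $\Gamma=\Omega\times\{0,1\}$, and let $\nu_h>0$. The
problem, for a velocity $u=(u_h,u_3)$ and a pressure $p$, is
\begin{equation}\tag{$NS_h$}
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu_h\Delta_hu=-\nabla p,\qquad \dv u=0
&\text{in }Q,\\
u=0\ \text{ on }\partial\Omega\times(0,1),\qquad u_3=0\ \text{ on }\Gamma,\\
u|_{t=0}=u_0.
\end{cases}
\end{equation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of
$L^2(Q)$, and $\gamma_nu$ for the normal trace of $u$. We set
\begin{align*}
\V&=\{\phi\in C_c^\infty(Q)^3 \mid \dv\phi=0\},\\
H&=\{u\in L^2(Q)^3\mid \dv u=0,\ \gamma_nu=0\text{ on }\partial Q\},\\
X&=\{u\in H\mid \partial_3u\in L^2(Q)^3\},
&\|u\|_X^2&=\|u\|^2+\|\partial_3u\|^2,\\
Y&=H\cap H^1\big(0,1;H^1_0(\Omega)\big)^3,
&\|u\|_Y^2&=\|\nabla_hu\|^2+\|\nabla_h\partial_3u\|^2 .
\end{align*}
Thus $X$ is the space $\widetilde H^{0,1}(Q)$ of \cite{PR}, and the lateral
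boundary condition is contained in the definition of $Y$. A \emph{solution} of
$(NS_h)$ on $[0,T]$ is a field $u\in L^\infty(0,T;X)\cap L^2(0,T;Y)$ such that,
for every $\phi\in\V$ and almost every $t$,
\begin{equation}\label{weak}
(u(t),\phi)+\int_0^t\big[\nu_h(\nabla_hu,\nabla_h\phi)
+(u\cdot\nabla u,\phi)\big]\,ds=(u_0,\phi).
\end{equation}
This is the regularity class of \cite{PR}. By de Rham's theorem, \eqref{weak}
means that the equation holds in the sense of distributions for some pressure.

For smooth star-shaped $\Omega$, Paicu and Raugel prove that solutions are
unique, that they are global under either of two smallness conditions, and that
every $U_0\in X$ has a neighbourhood in $X$ with a common time of existence
\cite[Theorems 1--3]{PR}. They reflect the fluid, add a vertical viscosity
$\varepsilon$, and solve the resulting system by the Fujita--Kato theorem. They
continue its solutions by an $H^1$ estimate which relies on the regularity of
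the Stokes problem, and then show that these solutions converge as
$\varepsilon\to0$. For large data they also split the velocity into the
solutions of two Stokes systems and a nonlinear remainder, and estimate each
piece. We know of no other proof for this boundary value problem.

\medskip
Our argument needs no auxiliary boundary value problem and no elliptic
regularity. It rests on two observations.

First, the basic estimate for $\partial_3u$ holds for the Galerkin
approximations $u_n$ in \emph{any} finite-dimensional space spanned by smooth
divergence-free fields which vanish near the wall and have the form
$(a_h(x_h)\cos k\pi x_3,\,a_3(x_h)\sin k\pi x_3)$. The horizontal profiles need
not be eigenfunctions of any operator. Existence on $[0,T]$ is thereby reduced
to the smallness of the dissipation $\int_0^T\|\nabla_hu_n\|^2dt$.

Second, this dissipation is a loss of energy, and little energy can be lost in
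a short time. Indeed $u_n(0)$ is close in $L^2$ to a fixed smooth field $\phi$,
and $(u_n(t),\phi)$ varies at a bounded rate. The three-line computation
\eqref{loss} below makes this precise, and it replaces the whole splitting
argument for large data.

We obtain all three theorems of \cite{PR}, with slight improvements: $\Omega$
need be neither smooth nor star-shaped, and the time of existence is uniform for
data which are bounded in $X$ and close only in $L^2$.

Several ingredients are borrowed. The estimates \eqref{tri1} and \eqref{tri2},
and the reduction to a small dissipation through a Riccati inequality, are those
of \cite{PR} and, on $\R^3$, of \cite[Section 6.1]{BCD}. The sines and cosines
are the Fourier form of the reflection used in \cite{IP,PR}. A Galerkin scheme
with vertical cosines and horizontal eigenfunctions was used for the primitive
equations by Hussein, Saal and Wrona \cite{HSW}. The passage to the limit is
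Hopf's \cite{Ho}. Finally, \eqref{loss} is a quantitative form of the classical
argument showing that a Leray solution \cite{Le} attains its initial value
strongly.

Section 2 contains the nonlinear estimates, the uniqueness proof and the
Galerkin construction. Small data are treated in Section 3, and arbitrary data
in Section 4.

\section{Preliminaries and auxiliary results}

Replacing $u(t)$ by $\nu_h^{-1}u(t/\nu_h)$, we assume in all proofs that
$\nu_h=1$. The letter $C$ denotes absolute constants, and $C_\Omega$ denotes
constants depending only on $\Omega$. Besides the inequalities of Poincar\'e,
Sobolev and Ladyzhenskaya and Rellich's theorem, we use three textbook facts
from \cite{Te}.
\begin{itemize}
\item[(A)] The set $\V$ is dense in $H$. Every divergence-free field in
$H^1_0(Q)^3$ is an $H^1$ limit of elements of $\V$ (Chapter I, Theorems 1.4 and
1.6).
\item[(B)] If $W\subset H\subset W'$ is a Hilbert triple, $w\in L^2(0,T;W)$ and
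$\partial_tw\in L^2(0,T;W')$, then $w\in C([0,T];H)$ and
$\frac d{dt}\|w\|^2=2\langle\partial_tw,w\rangle$ (Chapter III, Lemma 1.2).
\item[(C)] For each $\delta>0$ there is a constant $A_\delta$ such that
$\|f\|\le\delta\|f\|_{H^1}+A_\delta\|f\|_{H^{-1}}$ for all $f\in H^1(Q)$
(Chapter III, Lemma 2.1).
\end{itemize}

Elements of $H$ are orthogonal to gradients. This has two standard
consequences. First, if $u\in X$, then $u_3=0$ on $\Gamma$: test against the
gradient of $\psi(x_h)(1-x_3/\delta)_+$, let $\delta\to0$, and argue likewise at
$x_3=1$. Second, the form $b(u,v,w)=\int_Q(u\cdot\nabla v)\cdot w\,dx$ is
antisymmetric in $v,w\in H^1(Q)^3$ when $u\in Y$.

Let $\|\cdot\|_{q,p}$ be the norm of $L^q(0,1;L^p(\Omega))$. Ladyzhenskaya's
inequality $\|g\|_{L^4(\Omega)}^2\le C\|g\|_{L^2(\Omega)}
\|\nabla_hg\|_{L^2(\Omega)}$ on each horizontal slice, and integration of
$\partial_3\|f(\cdot,x_3)\|^2_{L^2(\Omega)}$, give respectively
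\begin{align}
\|f\|_{2,4}^2&\le C\|f\|\,\|\nabla_hf\|,
&&f\in L^2(0,1;H^1_0(\Omega)),\label{hor}\\
\|f\|_{\infty,2}^2&\le\|f\|^2+2\|f\|\,\|\partial_3f\|,
&&f\in H^1(0,1;L^2(\Omega)).\label{ver}
\end{align}
The term $\|f\|^2$ can be omitted from \eqref{ver} when $f$ vanishes at $x_3=0$.
With the horizontal Poincar\'e inequality, we get
\begin{equation}\label{emb}
\|u\|_{H^1}+\|\nabla_hu\|_{\infty,2}+\|\partial_3u\|_{2,4}
\le C_\Omega\|u\|_Y,\qquad u\in Y.
\end{equation}

\begin{lemma}\label{Ltri}
There is an absolute constant $K>0$ such that, for $u,w\in Y$ and
$\phi\in L^2(0,1;H^1_0(\Omega))^3$,
\begin{align}
|b(\partial_3u,u,\partial_3u)|&\le\tfrac12\|\nabla_h\partial_3u\|^2
+K\|\nabla_hu\|^2\big(\|\partial_3u\|^2+\|\partial_3u\|^4\big),\label{tri1}\\
|b(w,u,w)|&\le C_\Omega\|u\|_Y\|w\|\,\|\nabla_hw\|,\label{tri2}\\
|b(u,u,\phi)|&\le C_\Omega\|u\|_X\|u\|_Y\|\nabla_h\phi\|.\label{tri3}
\end{align}
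\end{lemma}

\begin{proof}
Put $v=\partial_3u$. Then $v\cdot\nabla u=v_h\cdot\nabla_hu-(\dv_hu_h)v$, so
\eqref{hor} and \eqref{ver} give
\[
|b(v,u,v)|\le C\|\nabla_hu\|_{\infty,2}\|v\|_{2,4}^2
\le C\big(\|\nabla_hu\|+\|\nabla_hu\|^{1/2}\|\nabla_hv\|^{1/2}\big)
\|v\|\,\|\nabla_hv\|.
\]
Young's inequality yields \eqref{tri1}. Next,
\[
|b(w,u,w)|\le\|\nabla_hu\|_{\infty,2}\|w\|_{2,4}^2
+\|\partial_3u\|_{2,4}\|w_3\|_{\infty,2}\|w\|_{2,4},
\]
and $\|w_3\|_{\infty,2}^2\le2\|w_3\|\,\|\dv_hw_h\|$ because $w_3$ vanishes on
$\Gamma$. So \eqref{tri2} follows from \eqref{hor} and \eqref{emb}. Finally,
write $u\cdot\nabla u=\sum_i\partial_i(u_iu)$ and integrate by parts in $x_1$
and $x_2$ only. This gives
\[
|b(u,u,\phi)|\le\|u\|_{\infty,4}^2\|\nabla_h\phi\|
+2\|u\|_{\infty,2}\|\partial_3u\|_{2,4}\|\phi\|_{2,4}.
\]
Here $\|u\|_{\infty,4}^2\le C\|u\|_{\infty,2}\|\nabla_hu\|_{\infty,2}$,
$\|u\|_{\infty,2}\le C\|u\|_X$ and
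$\|\phi\|_{2,4}\le C_\Omega\|\nabla_h\phi\|$. Hence \eqref{emb} gives
\eqref{tri3}.
\end{proof}

\begin{proposition}\label{Puniq}
For given $u_0$, System $(NS_h)$ has at most one solution on $[0,T]$. This
solution belongs to $C([0,T];H)$ and satisfies $u(0)=u_0$.
\end{proposition}

\begin{proof}
Let $W$ be the closure of $\V$ in $L^2(0,1;H^1_0(\Omega))^3$. We first check
that $Y\subset W$. Choose $\chi_m\in C_c^\infty(0,1)$ with $0\le\chi_m\le1$ and
$\chi_m\to1$ pointwise, and set
$\theta_m(x_3)=\int_0^{x_3}\chi_m\big/\int_0^1\chi_m$. For $v\in Y$, let
\[
v^m(x_h,x_3)=\big(\theta_m'(x_3)\,v_h(x_h,\theta_m(x_3)),\
v_3(x_h,\theta_m(x_3))\big).
\]
This field is divergence-free and lies in $H^1(0,1;H^1_0(\Omega))^3$. It
vanishes near $\Gamma$, since $v_3=0$ on $\Gamma$. So $v^m\in W$ by (A). As
$v\in C([0,1];H^1_0(\Omega))^3$, dominated convergence gives $v^m\to v$ in
$L^2(0,1;H^1_0(\Omega))^3$. Thus $v\in W$.

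A solution $u$ therefore lies in $L^2(0,T;W)$. By \eqref{weak} and
\eqref{tri3}, we have $u(t)=u_0+\int_0^tF\,ds$ in $W'$, where
$F=\Delta_hu-u\cdot\nabla u\in L^2(0,T;W')$. So (B) applies, and gives the
second assertion. If $\tilde u$ is another solution and $w=u-\tilde u$, then
(B), the antisymmetry of $b$ and \eqref{tri2} give
\[
\frac12\frac d{dt}\|w\|^2+\|\nabla_hw\|^2=-b(w,u,w)
\le\|\nabla_hw\|^2+C_\Omega\|u\|_Y^2\|w\|^2 .
\]
Since $w(0)=0$, Gronwall's lemma shows that $w=0$.
\end{proof}

We turn to the approximate solutions. By a \emph{mode} we mean a
divergence-free field of the form
\[
\big(a_h(x_h)\cos k\pi x_3,\ a_3(x_h)\sin k\pi x_3\big),\qquad
a\in C_c^\infty(\Omega)^3,\quad k\in\{0,1,2,\dots\}.
\]
Modes belong to $Y$. Since $C^1(\overline Q)$ is separable, there is a sequence
of modes $e_1,e_2,\dots$ which is $C^1$-dense in the set of all modes. We put
$E_n=\operatorname{span}(e_1,\dots,e_n)$ and $E=\bigcup_nE_n$, and we let $P_n$
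be the $L^2$-orthogonal projection onto $E_n$.

\begin{lemma}\label{Lmodes}
1) Every element of $\V$ is a $C^1(\overline Q)$ limit of elements of $E$. In
particular, $E$ is dense in $H$.

\noindent
2) We have $\partial_3^2E_n\subset E_n$. If $\phi\in E$, and if
$f\in H^1(0,1;L^2(\Omega))^3$ satisfies $f_3=0$ on $\Gamma$, then
\begin{equation}\label{ipp}
-(f,\partial_3^2\phi)=(\partial_3f,\partial_3\phi).
\end{equation}
3) We have $\|\partial_3P_nu_0\|\le\|\partial_3u_0\|$ for every $u_0\in X$.
\end{lemma}

\begin{proof}
1) For $\phi\in\V$, expand $\phi_h$ in a cosine series and $\phi_3$ in a sine
series in $x_3$. These series converge in $C^1(\overline Q)$, because $\phi$ is
smooth and vanishes near $\Gamma$. The divergence of the $k$-th term is the
$k$-th term of the cosine series of $\dv\phi=0$. So each term is a mode.

2) Each mode is an eigenfunction of $\partial_3^2$. The boundary term
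$f_h\cdot\partial_3\phi_h+f_3\,\partial_3\phi_3$ vanishes on $\Gamma$, because
$\partial_3\phi_h$ and $f_3$ do.

3) Let $\phi=P_nu_0$. By 2),
$\|\partial_3\phi\|^2=-(\phi,\partial_3^2\phi)=-(u_0,\partial_3^2\phi)
=(\partial_3u_0,\partial_3\phi)$.
\end{proof}

Given $u_0\in X$, let $u_n(t)\in E_n$ solve the ordinary differential system
\begin{equation}\label{gal}
(\partial_tu_n-\Delta_hu_n+u_n\cdot\nabla u_n,\ \phi)=0\quad
\text{for all }\phi\in E_n,\qquad u_n(0)=P_nu_0 .
\end{equation}
The choice $\phi=u_n$ gives the energy identity
\begin{equation}\label{energy}
\|u_n(t)\|^2+2\int_0^t\|\nabla_hu_n\|^2ds=\|P_nu_0\|^2\le\|u_0\|^2,
\end{equation}
so $u_n$ exists for all $t\ge0$. For $\phi\in E_n$, we have
$\frac d{dt}(u_n,\phi)=(u_n,\Delta_h\phi)+b(u_n,\phi,u_n)$, and therefore
\begin{equation}\label{lip}
\Big|\frac d{dt}(u_n,\phi)\Big|
\le\|\Delta_h\phi\|\,\|u_0\|+\|\nabla\phi\|_{L^\infty}\|u_0\|^2 .
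\end{equation}
Both existence theorems will follow from the next criterion.

\begin{proposition}\label{Pexist}
Let $\nu_h=1$, $u_0\in X$ and $0<T<\infty$. Suppose that a number $M\geq0$
satisfies
\begin{equation}\label{crit}
2\int_0^T\|\nabla_hu_n\|^2dt\le M\ \text{ for all large }n,
\qquad\|\partial_3u_0\|^2\big(e^{KM}-1\big)<1 .
\end{equation}
Then $(NS_h)$ has a solution $u$ on $[0,T]$. The norms of $u$, and of $u_n$ for
those $n$, in $L^\infty(0,T;X)\cap L^2(0,T;Y)$ are bounded in terms of
$\|u_0\|$, $\|\partial_3u_0\|$ and $M$ only.
\end{proposition}

\begin{proof}
The third component of $\partial_tu_n-\Delta_hu_n+u_n\cdot\nabla u_n$ vanishes
on $\Gamma$, since that of $u_n$ does. We take $\phi=-\partial_3^2u_n$ in
\eqref{gal} and use \eqref{ipp}. As $b(u_n,\partial_3u_n,\partial_3u_n)=0$, the
function $y=\|\partial_3u_n\|^2$ satisfies
\[
\tfrac12y'+\|\nabla_h\partial_3u_n\|^2=-b(\partial_3u_n,u_n,\partial_3u_n).
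\]
By \eqref{tri1}, it follows that
\begin{equation}\label{ric}
y'+\|\nabla_h\partial_3u_n\|^2\le2K\|\nabla_hu_n\|^2\,y(1+y).
\end{equation}
Hence $z=y/(1+y)$ satisfies $z'\le2K\|\nabla_hu_n\|^2z$. By Lemma~\ref{Lmodes},
$y(0)\le y_0:=\|\partial_3u_0\|^2$. So \eqref{crit} gives, on $[0,T]$,
\[
z\le\sigma:=\frac{y_0}{1+y_0}\,e^{KM}<1,\qquad\text{that is,}\qquad
y\le\frac\sigma{1-\sigma}.
\]
Integrating \eqref{ric}, we also get
$\int_0^T\|\nabla_h\partial_3u_n\|^2dt\le y_0+KM\sigma(1-\sigma)^{-2}$. Together
with \eqref{energy}, these are the stated bounds on $u_n$.

By \eqref{energy}, \eqref{lip}, Ascoli's theorem and the density of $E$ in $H$,
there is a subsequence such that $u_n(t)\rightharpoonup u(t)$ in $H$ for every
$t\in[0,T]$. The limit inherits the bounds on $u_n$, and $u_n\rightharpoonup u$
in $L^2(0,T;Y)$. Since $L^2(Q)$ is compactly embedded in $H^{-1}(Q)$, dominated
convergence gives $u_n\to u$ in $L^2(0,T;H^{-1})$. By \eqref{emb}, the sequence
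is bounded in $L^2(0,T;H^1)$. So (C) gives $u_n\to u$ in $L^2(0,T;L^2)$. We can
now integrate \eqref{gal} in time and pass to the limit, writing the nonlinear
term as $-b(u_n,\phi,u_n)$. This proves \eqref{weak} for $\phi\in E$, and then
for $\phi\in\V$ by Lemma~\ref{Lmodes}.
\end{proof}

\section{Global existence for small initial data}

A single condition covers both global results of \cite{PR}.

\begin{theorem}\label{Tglobal}
Let $u_0\in X$ satisfy
\begin{equation}\label{small}
\|\partial_3u_0\|^2\Big(\exp\big(K\|u_0\|^2/\nu_h^2\big)-1\Big)<\nu_h^2 .
\end{equation}
Then $(NS_h)$ has a unique global solution, and
$u\in L^\infty(\R_+;X)\cap L^2(\R_+;Y)$. Moreover, there are absolute constants
$c,c_0,c_0^*>0$ such that \eqref{small} follows from either of the conditions
\begin{equation}\label{smallPR}
\|u_0\|_X\le c\,\nu_h,\qquad\qquad
\|\partial_3u_0\|^{1/2}\|u_0\|^{1/2}\exp\big(c_0\|u_0\|^2/\nu_h^2\big)
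\le c_0^*\nu_h .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{energy} and \eqref{small}, the criterion \eqref{crit} holds with
$M=\|u_0\|^2$, for every $n$ and every $T$. Proposition~\ref{Pexist} gives a
solution on each interval $[0,T]$, with bounds independent of $T$. By
Proposition~\ref{Puniq}, these solutions are unique and extend one another.

Since $e^s-1\le se^s$, the left side of \eqref{small} is at most
$K\|\partial_3u_0\|^2\|u_0\|^2e^{K\|u_0\|^2}$. This is at most $1/2$ under the
second condition in \eqref{smallPR}, with $c_0=K/4$ and $c_0^*=(2K)^{-1/4}$. The
first condition implies the second as soon as $c\,e^{c_0c^2}\le c_0^*$.
\end{proof}

The same approximations also give the propagation of a second vertical
derivative, which is proved in \cite{PR} as a complement. It is not needed in
Section 4.

\begin{corollary}
In Theorem~\ref{Tglobal}, suppose also that $\partial_3^2u_0\in L^2(Q)^3$ and
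that $\partial_3u_{0,h}=0$ on $\Gamma$. Then
$\partial_3^2u\in L^\infty(\R_+;L^2)$,
$\nabla_h\partial_3^2u\in L^2(\R_+;L^2)$, and $\partial_3u_h=0$ on $\Gamma$.
\end{corollary}

\begin{proof}
Let $\phi\in E$, and let $f\in H^2(0,1;L^2(\Omega))^3$ satisfy $f_3=0$ and
$\partial_3f_h=0$ on $\Gamma$. Two integrations by parts give
$(f,\partial_3^4\phi)=(\partial_3^2f,\partial_3^2\phi)$. This applies to $u_0$
and, by parity in $x_3$, to $u_n$ and to
$\partial_tu_n-\Delta_hu_n+u_n\cdot\nabla u_n$. Set $w=\partial_3^2u_n\in E_n$.
As in Lemma~\ref{Lmodes}, we get $\|w(0)\|\le\|\partial_3^2u_0\|$. The choice
$\phi=\partial_3^4u_n$ in \eqref{gal} gives
\[
\frac12\frac d{dt}\|w\|^2+\|\nabla_hw\|^2
=-b(w,u_n,w)-2b(\partial_3u_n,\partial_3u_n,w).
\]
Since $\partial_3u_{n,h}=\int_0^{x_3}w_h$, we have
$\|\partial_3u_{n,h}\|_{\infty,4}\le\|w\|_{2,4}$. Therefore
\[
|b(\partial_3u_n,\partial_3u_n,w)|
\le\big(\|\nabla_h\partial_3u_n\|+\|\dv_hu_{n,h}\|_{\infty,2}\big)
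\|w\|_{2,4}^2 .
\]
With \eqref{hor}, \eqref{emb} and \eqref{tri2}, we obtain
$\frac d{dt}\|w\|^2+\|\nabla_hw\|^2\le C_\Omega\|u_n\|_Y^2\|w\|^2$. The sequence
$u_n$ is bounded in $L^2(\R_+;Y)$, so Gronwall's lemma bounds $w$ in
$L^\infty(\R_+;L^2)$ and $\nabla_hw$ in $L^2(\R_+;L^2)$, uniformly in $n$. These
bounds, and the condition $\partial_3u_{n,h}=0$ on $\Gamma$, pass to the weak
limit.
\end{proof}

\section{The case of arbitrary initial data}

For large data, we make the constant $M$ in \eqref{crit} small by shortening
the time interval.

\begin{theorem}\label{Tlocal}
For every $R>0$ there is $\eta=\eta(R,\nu_h)\in(0,1]$ with the following
property. For every $U_0\in H$ there is $T_0>0$ such that $(NS_h)$ has a unique
solution
\[
u\in L^\infty(0,T_0;X)\cap L^2(0,T_0;Y)
\]
whenever $u_0\in X$, $\|\partial_3u_0\|\le R$ and $\|u_0-U_0\|\le\eta$.

In particular, for every $U_0\in X$ there are $T_0>0$ and $\eta>0$ such that
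this conclusion holds for all $u_0\in X$ with $\|u_0-U_0\|_X\le\eta$.
\end{theorem}

\begin{proof}
Choose $\eta\in(0,1]$ such that $R^2(e^{5K\eta^2}-1)<1$. By
Lemma~\ref{Lmodes}, there is $\phi\in E$ with $\|U_0-\phi\|\le\eta$. Set
\[
L=\|\Delta_h\phi\|\,(\|U_0\|+1)+\|\nabla\phi\|_{L^\infty}(\|U_0\|+1)^2,
\]
and choose $T_0>0$ such that $2LT_0\le\eta^2$. None of these choices depends on
$u_0$.

Let $u_0$ be as in the statement, and let $n$ be so large that $\phi\in E_n$.
Then $u_n(0)-\phi=P_n(u_0-\phi)$ has norm at most $2\eta$. By \eqref{energy} and
\eqref{lip},
\begin{equation}\label{loss}
\begin{split}
2\int_0^{T_0}\|\nabla_hu_n\|^2dt
&=\|u_n(0)\|^2-\|u_n(T_0)\|^2\\
&=\|u_n(0)-\phi\|^2-\|u_n(T_0)-\phi\|^2+2\big(u_n(0)-u_n(T_0),\phi\big)\\
&\le4\eta^2+2LT_0\le5\eta^2 .
\end{split}
\end{equation}
So \eqref{crit} holds with $T=T_0$ and $M=5\eta^2$, and
Propositions~\ref{Puniq} and~\ref{Pexist} give the result. The last assertion
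follows by taking $R=\|\partial_3U_0\|+1$.
\end{proof}

\begin{remark}
Paicu and Raugel point out at the end of \cite{PR} that their splitting works
because the rough part of the data has to be small only in $L^2$. The same is
true of $u_0-\phi$ here. The difference is that $\phi$ is used only as a test
field in \eqref{lip}. It does not evolve, so there is no equation for a
remainder and no interaction term to estimate.
\end{remark}

\end{document}
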